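\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newenvironment{proof}[1][Proof]{\noindent{\sc #1.}\ \rm}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Refined Equivalence Theorem\\[3pt] for the $M^X/G/1$ Retrial Queue}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Under regularly varying tails, the queue lengths of the $M^X/G/1$ queue with and without retrials are tail equivalent. Liu, Min and Zhao proved this and found the asymptotic size of the difference between the two tails, assuming for the latter result that the queue length probabilities of the standard queue are ultimately decreasing. We give a short and elementary proof of their theorem. The difference of the tails is written exactly as a convolution of two nonnegative sequences, so that first order estimates suffice. The proof uses no Tauberian theorem, has no case distinctions, and does not need the monotonicity assumption. A separate short argument shows that this assumption is in fact always satisfied.
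\end{abstract}

\section{Introduction}

The stationary queue length of a single server retrial queue is known through its generating function, which contains the exponential of an integral and can seldom be inverted; see Falin and Templeton~\cite{FT}. Tail asymptotics offer a way to see how much congestion the retrials cause. With heavy tails they cause none to first order: the number $L_\mu$ of customers in the retrial queue and the number $L_\infty$ in the standard queue satisfy $P\{L_\mu>j\}\sim P\{L_\infty>j\}$. This equivalence theorem is due to Shang, Liu and Li~\cite{SLL} for single arrivals, to Yamamuro~\cite{Yam} for light-tailed batches, and to Masuyama~\cite{Mas} for batch Markovian arrivals.

The work closest to ours is that of Liu, Min and Zhao~\cite{LMZ}. They let the batch size be lighter than, as heavy as, or heavier than the service time, the heavier tail being of order $x^{-a}L(x)$ with $a>1$ and $L$ slowly varying. Their main theorem \cite[Theorem~6.1]{LMZ} gives the equivalence, with both tails of order $j^{-a+1}L(j)$. If $P\{L_\infty=j\}$ is ultimately decreasing, it also gives
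\[
P\{L_\mu>j\}-P\{L_\infty>j\}\sim \mbox{const}\cdot j^{-a}L(j)
\]
with an explicit constant.

Their proof, the only one we know, starts from the decomposition of $L_\mu$ as an independent sum $L_\infty+D^{(0)}$ and has three stages. First, the tails of a series of auxiliary variables are found, in three cases, from known theorems on Poisson sampling, random sums and subexponential distributions. Second, the generating function of $D^{(0)}$ is expanded at $z=1$ and inverted by Tauberian theorems, with de Haan's theory needed when $a$ is an integer. (Liu and Zhao~\cite{LZ} take the same route for the $M/G/1$ retrial queue.) Third, a second order expansion for the tail of a sum is proved. The monotonicity condition enters at this stage, and it is checked for two Pareto families by singularity analysis.

In this paper we work with point probabilities. The second stage is replaced by the observation that $D^{(0)}$ is compound Poisson, with jump rates that can be read off from the law of $L_\infty$. The third is replaced by the identity
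\[
P\{L_\mu>j\}-P\{L_\infty>j\}=\sum_{i=0}^j P\{L_\infty=i\}\,P\{D^{(0)}>j-i\}.
\]
Of the first stage only one estimate remains, the tail of the number of arrivals in a service time (Theorem~\ref{thm:A}). A product rule and a chain rule for coefficients (Lemma~\ref{lem:rules}) then give the whole theorem, without the monotonicity condition. The result is stated in Theorem~\ref{thm:main}.

Neither of these two tools is new as a statement. Lemma~\ref{lem:rules} is an easy case of the theory of Chover, Ney and Wainger~\cite{CNW}; see also Embrechts and Omey~\cite{EO}. Results of this type were obtained for discrete compound Poisson laws by Embrechts and Hawkes~\cite{EH}, and for the stationary probabilities of $GI/G/1$-type chains by Kimura, Masuyama and Takahashi~\cite{KMT}. Theorem~\ref{thm:A} follows from Asmussen, Kl\"uppelberg and Sigman~\cite{AKS} together with results on random sums by Stam~\cite{Stam} or Denisov, Foss and Korshunov~\cite{DFK}. We nevertheless prove both tools in full. Beyond textbook probability, we quote only the classical generating functions, from which \cite{LMZ} also starts, and three basic properties of regularly varying functions.

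Section~\ref{sec:pre} sets up the model, and Section~\ref{sec:dec} derives three identities. Section~\ref{sec:A} deals with the arrivals in a service time, and Section~\ref{sec:key} with the point probabilities of $L_\infty$ and $D^{(0)}$. The proof ends in Section~\ref{sec:main}. Section~\ref{sec:mon}, a supplement on which nothing else depends, shows that the monotonicity condition always holds. Appendix~\ref{app} lists the facts on regular variation.

\section{Preliminaries}\label{sec:pre}

Batches arrive at a single server according to a Poisson process of rate $\lambda$. Batch sizes are independent copies of a random variable (rv) $X\in\{1,2,\ldots\}$ with mean $\chi_1$, and service times are independent copies of $B>0$ with mean $\beta_1$. An idle server takes one customer from an arriving batch. Every customer who is not served at once enters an orbit and retries at rate $\mu$, independently of the others, until it finds the server idle. Put $m=\lambda\chi_1$ and assume the stability condition $\rho=m\beta_1<1$.

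In the steady state, $L_\mu$ is the number of customers in the system, and $D^{(0)}$ has the law of the orbit size given that the server is idle. The stationary number of customers in the standard $M^X/G/1$ queue with the same input is $L_\infty$.

We write $[z^j]F$ for the coefficient of $z^j$ in a power series $F$. For a nonnegative integer rv $Y$ with generating function (GF) $Y(z)=Ez^Y$, let
\[
\overline Y(z)=\sum_{j\ge0}P\{Y>j\}z^j=\frac{1-Y(z)}{1-z},\qquad\mbox{so that}\quad \overline Y(1)=EY.
\]
The number $S_t$ of customers arriving in $(0,t]$ has the GF $e^{\lambda t(X(z)-1)}$. With $B$ independent of the arrivals, $A=S_B$ is the number of customers arriving in a service time, and $EA=\rho$.

Let $Q(z)$ and $D(z)$ be the GFs of $L_\infty$ and $D^{(0)}$. We use the Pollaczek--Khinchine formula and the classical solution of the retrial queue (\cite[p.~174]{FT}; see also \cite{Yam}): for $0<z<1$,
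\begin{align}
Q(z)&=\frac{(1-\rho)(1-z)A(z)}{A(z)-z},\label{Q}\\
D(z)&=\exp\left\{-\frac\lambda\mu\int_z^1\frac{1-A(u)X(u)/u}{A(u)-u}\,du\right\},\label{D}\\
Ez^{L_\mu}&=Q(z)D(z).\label{QD}
\end{align}

\section{Stochastic decompositions related to $L_\infty$ and $D^{(0)}$}\label{sec:dec}

We rewrite (\ref{Q})--(\ref{QD}) in terms of series with nonnegative coefficients.

\medskip\noindent{\bf Fact A.} Since $A(z)-z=(1-z)(1-\overline A(z))$, formula (\ref{Q}) becomes
\[
Q(z)=(1-\rho)\big(1-z+zU(z)\big),\qquad\mbox{where}\quad U(z)=\sum_{j\ge0}u_jz^j=\frac1{1-\overline A(z)}.
\]
Hence $P\{L_\infty=0\}=1-\rho$ and
\begin{equation}\label{factA}
P\{L_\infty=j\}=(1-\rho)u_{j-1},\qquad j\ge2.
\end{equation}

\noindent{\bf Fact B.} The rv $D^{(0)}$ is compound Poisson. Indeed, by (\ref{Q}), $u$ times the integrand in (\ref{D}) equals
\[
\frac{A(u)(1-X(u))}{A(u)-u}-1=\frac{\overline X(u)Q(u)}{1-\rho}-1,
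\]
a power series with constant term zero. Integrating term by term, we obtain
\begin{equation}\label{factB}
D(z)=e^{V(z)-V(1)},\qquad V(z)=\sum_{j\ge1}v_jz^j,\qquad jv_j=\frac{\lambda}{\mu(1-\rho)}\,[z^j]\big(\overline XQ\big)\ge0.
\end{equation}
Here $V(1)\le V'(1)<\infty$, and
\begin{equation}\label{psi}
ED^{(0)}=V'(1)=\frac\lambda\mu\left(\frac{\chi_1}{1-\rho}-1\right)=\frac{\lambda(\rho+\chi_1-1)}{\mu(1-\rho)}=:\psi.
\end{equation}

\noindent{\bf Fact C.} By (\ref{QD}),
\begin{equation}\label{factC}
\sum_{j\ge0}\big(P\{L_\mu>j\}-P\{L_\infty>j\}\big)z^j=\frac{Q(z)-Q(z)D(z)}{1-z}=Q(z)\overline D(z).
\end{equation}

\section{Asymptotic tail probability for the rv $A$}\label{sec:A}

From now on we make the assumptions of \cite{LMZ}, in which $L$ is slowly varying.
\begin{description}
\item[A1.] $P\{B>x\}/(x^{-d_B}L(x))\to1$ as $x\to\infty$, for some $d_B>1$.
\item[A2.] $P\{X>j\}/(j^{-d_X}L(j))\to c_X$ as $j\to\infty$, for some $d_X>1$ and $c_X\ge0$.
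\end{description}
Put $a=\min(d_B,d_X)$ and $r(x)=x^{-a}L(x)$. We use A1 and A2 only through the limits
\begin{equation}\label{bc}
\frac{P\{B>x\}}{r(x)}\to b:={\bf 1}_{\{d_B=a\}},\qquad
\frac{P\{X>x\}}{r(x)}\to c:=c_X{\bf 1}_{\{d_X=a\}},\qquad x\to\infty.
\end{equation}
The three cases of \cite{LMZ} are $(b,c)=(1,0)$, $(0,c_X)$ and $(1,c_X)$, the last two with $c_X>0$. We treat them together, assuming only that $b+c>0$.

\begin{theorem}\label{thm:A}
As $x\to\infty$, $P\{A>x\}\sim c_A\,r(x)$, where $c_A=bm^a+\lambda\beta_1c$.
\end{theorem}

As is usual for random sums (compare \cite{DFK}), we separate long and short services. For the short ones, Panjer's recursion~\cite{Pan} bounds the error by a small multiple of the tail of $A$ itself, which is then absorbed as in the good-$\lambda$ method of Burkholder and Gundy~\cite{BG}.

\medskip
\begin{proof}
Fix $0<\delta<1/2$, put $\varepsilon=\delta^{a+1}/m$, and let $h(x)=P\{A>x\}/r(x)$.

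\smallskip\noindent{\it Long services.}
Let $T_x=\inf\{t:S_t>x\}$ and $B^c(t)=P\{B>t\}$. Almost surely $B$ is not an arrival epoch, so
\[
P\{A>x,\ B>\varepsilon x\}=E\,B^c(\max(T_x,\varepsilon x)).
\]
By the strong law $S_t/t\to m$, and hence $T_x/x\to1/m>\varepsilon$, almost surely. Thus $B^c(\max(T_x,\varepsilon x))/r(x)\to bm^a$ almost surely, by (\ref{bc}) and Lemma~\ref{lem:rv}(i). This ratio is at most $B^c(\varepsilon x)/r(x)=O(1)$, so bounded convergence gives
\begin{equation}\label{long}
P\{A>x,\ B>\varepsilon x\}=(bm^a+o(1))\,r(x).
\end{equation}

\noindent{\it Lower bound.}
Let $p=P\{X>x\}$. With probability $\lambda tp\,e^{-\lambda tp}$, exactly one batch larger than $x$ arrives in $(0,t]$. By dominated convergence,
\[
P\{A>x,\ B\le\varepsilon x\}\ge\lambda p\,E\big[Be^{-\lambda Bp};\,B\le\varepsilon x\big]=(\lambda\beta_1c+o(1))\,r(x).
\]
Together with (\ref{long}), this gives $\liminf h(x)\ge c_A$.

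\smallskip\noindent{\it Upper bound.}
Take $X$ independent of $S_t$. Differentiating $Ez^{S_t}=e^{\lambda t(X(z)-1)}$ in $z$ gives Panjer's recursion $jP\{S_t=j\}=\lambda t\,E[X;\,S_t+X=j]$. Divide by $j$ and sum over $j>x>0$:
\[
P\{S_t>x\}=\lambda t\,E\left[\frac X{S_t+X};\ S_t+X>x\right]
\le\lambda t\,P\{X>(1-\delta)x\}+\frac{mt}x\,P\{S_t>\delta x\}.
\]
For the inequality, bound the fraction by $1$ if $X>(1-\delta)x$; otherwise $S_t>\delta x$, and we bound it by $X/x$. Integrating over $t\le\varepsilon x$ with respect to the law of $B$, we get
\begin{equation}\label{short}
P\{A>x,\ B\le\varepsilon x\}\le\lambda\beta_1P\{X>(1-\delta)x\}+\delta^{a+1}P\{A>\delta x\}.
\end{equation}
Add (\ref{long}) and (\ref{short}) and divide by $r(x)$. Since $\delta^{a+1}r(\delta x)/r(x)\to\delta$, there is $x_0$ such that
\[
h(x)\le\gamma+2\delta\,h(\delta x)\quad\mbox{for }x\ge x_0,\qquad\mbox{where }\ \gamma=bm^a+\lambda\beta_1c(1-\delta)^{-a}+\delta.
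\]
By Lemma~\ref{lem:rv}(i), we may take $x_0$ so large that $h$ is bounded on $[\delta x_0,x_0)$, say by $M$. Iterating until $\delta^nx$ falls in this interval yields $h(x)\le\gamma/(1-2\delta)+(2\delta)^nM$, and $n\to\infty$ as $x\to\infty$. So $\limsup h(x)\le\gamma/(1-2\delta)$, which tends to $c_A$ as $\delta\downarrow0$.
\end{proof}

\section{Key result -- asymptotic point probabilities for $L_\infty$ and $D^{(0)}$}\label{sec:key}

Define
\begin{equation}\label{const}
c_{K^\circ}=\frac{b(\lambda\chi_1)^a+\lambda\beta_1c}{(a-1)(1-\rho)},\qquad
c_{D^{(0)}}=\frac{b(\lambda\chi_1)^{a+1}+\lambda c}{a\mu(1-\rho)^2}.
\end{equation}
For the three values of $(b,c)$ listed after (\ref{bc}), these are the constants of the same names in \cite{LMZ}.

\begin{theorem}[Key result]\label{thm:key}
As $j\to\infty$,
\[
P\{L_\infty=j\}\sim(a-1)c_{K^\circ}\,r(j),\qquad P\{D^{(0)}=j\}\sim a\,c_{D^{(0)}}\,r(j)/j.
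\]
\end{theorem}

The proof rests on two rules. Let $w$ be regularly varying with index $-\sigma<0$. For a series $F(z)=\sum_{j\ge0}f_jz^j$ with $f_j\ge0$ and $F(1)<\infty$, write
\[
\langle F\rangle_w=\lim_{j\to\infty}f_j/w(j)
\]
if this limit exists and is finite; it may be zero. In that case Lemma~\ref{lem:rv}(ii) gives a constant $C$, depending only on $F$ and $w$, such that
\begin{equation}\label{dom}
f_i\le Cn^{\sigma+1}w(j)\qquad\mbox{whenever } j,n\ge1\mbox{ and } j/n\le i\le j.
\end{equation}

\begin{lemma}\label{lem:rules}
Suppose that $\langle F\rangle_w$ and $\langle G\rangle_w$ exist.
\begin{description}
\item[(i)] $\langle FG\rangle_w=\langle F\rangle_w\,G(1)+F(1)\,\langle G\rangle_w$.
\item[(ii)] If $\phi(s)=\sum_{n\ge0}\phi_ns^n$ has nonnegative coefficients and radius of convergence greater than $F(1)$, then $\langle\phi(F)\rangle_w=\phi'(F(1))\,\langle F\rangle_w$.
\end{description}
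\end{lemma}

\begin{proof}
(i) With $g_i=[z^i]G$,
\[
\frac{[z^j](FG)}{w(j)}=\sum_{i\le j/2}g_i\,\frac{f_{j-i}}{w(j)}+\sum_{i<j/2}f_i\,\frac{g_{j-i}}{w(j)}.
\]
For fixed $i$, the two fractions on the right tend to $\langle F\rangle_w$ and $\langle G\rangle_w$. They are uniformly bounded by (\ref{dom}) with $n=2$, so dominated convergence applies.

(ii) By (i) and induction, $\langle F^n\rangle_w=nF(1)^{n-1}\langle F\rangle_w$. If $n$ indices add up to $j\ge1$, one of them is at least $j/n$. Hence, by (\ref{dom}),
\[
[z^j]F^n\le n\sum_{j/n\le i\le j}f_i\,[z^{j-i}]F^{n-1}\le Cn^{\sigma+2}F(1)^{n-1}w(j).
\]
Since $\sum_{n\ge1}\phi_nn^{\sigma+2}F(1)^{n-1}<\infty$, we may let $j\to\infty$ term by term in $\sum_{n\ge1}\phi_n[z^j]F^n/w(j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
We have $\overline A(1)=\rho<1$, and $\langle\overline A\rangle_r=c_A$ by Theorem~\ref{thm:A}. Lemma~\ref{lem:rules}(ii) with $\phi(s)=1/(1-s)$ gives $\langle U\rangle_r=c_A/(1-\rho)^2$. By (\ref{factA}),
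\[
\langle Q\rangle_r=\frac{c_A}{1-\rho}=(a-1)c_{K^\circ},
\]
which is the first assertion. Now take $w(x)=r(x)/x$. By (\ref{factB}) and Lemma~\ref{lem:rules}(i),
\[
\langle V\rangle_w=\frac{\lambda\,\langle\overline XQ\rangle_r}{\mu(1-\rho)}
=\frac\lambda{\mu(1-\rho)}\left(c+\frac{\chi_1c_A}{1-\rho}\right)=a\,c_{D^{(0)}},
\]
where the last step uses $\chi_1c_A=b\chi_1m^a+\rho c$. Lemma~\ref{lem:rules}(ii) with $\phi(s)=e^{s-V(1)}$ gives $\langle D\rangle_w=\langle V\rangle_w$, which is the second assertion.
\end{proof}

\section{Refined equivalence theorem}\label{sec:main}

Summing the two estimates of Theorem~\ref{thm:key} by Lemma~\ref{lem:rv}(iii), we find
\[
P\{L_\infty>j\}\sim c_{K^\circ}\,j\,r(j),\qquad P\{D^{(0)}>j\}\sim c_{D^{(0)}}\,r(j).
\]
Thus $\langle\overline D\rangle_r=c_{D^{(0)}}$. Also $\overline D(1)=\psi$ by (\ref{psi}), and $Q(1)=1$. By (\ref{factC}) and Lemma~\ref{lem:rules}(i),
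\[
\lim_{j\to\infty}\frac{P\{L_\mu>j\}-P\{L_\infty>j\}}{r(j)}=\langle Q\overline D\rangle_r=(a-1)\psi c_{K^\circ}+c_{D^{(0)}}.
\]
In particular the difference is $o(j\,r(j))$, so the two tails are equivalent. We have proved the following theorem, which is \cite[Theorem~6.1]{LMZ} without its monotonicity condition.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\rho<1$, and let A1 and A2 hold, with $c_X>0$ if $d_X<d_B$. Put $a=\min(d_B,d_X)$. Then, as $j\to\infty$,
\begin{gather}
P\{L_\mu>j\}\sim P\{L_\infty>j\}\sim c_{K^\circ}\,j^{-a+1}L(j),\\
P\{L_\mu>j\}-P\{L_\infty>j\}\sim\big[(a-1)\psi c_{K^\circ}+c_{D^{(0)}}\big]\,j^{-a}L(j),
\end{gather}
with $\psi$ as in (\ref{psi}) and $c_{K^\circ}$, $c_{D^{(0)}}$ as in (\ref{const}).
\end{theorem}

\begin{remark}\rm
If $d_X<d_B$ and $c_X=0$, the assumptions do not determine the order of the tails, and \cite{LMZ} defines no constants. Our argument still applies with $b=c=0$. It shows that both tails are $o(j\,r(j))$ and that their difference is $o(r(j))$.
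\end{remark}

\section{Discussion of the monotonicity condition}\label{sec:mon}

In \cite[Section~8]{LMZ} the monotonicity condition is verified for two families of examples. Although we did not need it, it is natural to ask when it holds.

\begin{theorem}\label{thm:mon}
Under the assumptions of Theorem~\ref{thm:main}, $P\{L_\infty=j\}$ is ultimately strictly decreasing.
\end{theorem}

\begin{proof}
By (\ref{factA}) it suffices to treat $u_j$. The sequence $f_i=P\{A>i\}$ is nonincreasing, has sum $\rho$, and satisfies $f_i\sim c_Ar(i)$. Give a tuple $(i_1,\ldots,i_n)$ of nonnegative integers, $n\ge1$, the weight $f_{i_1}\cdots f_{i_n}$. Since $U=\sum_{n\ge0}\overline A^{\,n}$, the tuples with sum $j\ge1$ have total weight $u_j$.

Let $j\ge2$, and call a tuple with sum $j$ {\it peaked} if one entry exceeds every other entry by at least $2$; this includes the case $n=1$. Lowering that entry by $1$ does not decrease the weight. The operation is injective, because the lowered entry is still the unique largest one. Hence
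\[
u_{j-1}-u_j\ge I_j-W_j,
\]
where $I_j$ is the total weight gained by the peaked tuples and $W_j$ is the total weight of the other tuples with sum $j$.

A tuple that is not peaked has two positions $p\ne q$ with $i_p\ge j/n$ and $i_q\in\{i_p,i_p-1\}$. Given $p$, $q$ and the other $n-2$ entries, the sum $i_p+i_q$ is known, and it determines both $i_p$ and $i_q$. Moreover, $f_{i_p}f_{i_q}\le f_{i_p-1}^2\le(Cn^{a+1}r(j))^2$ by (\ref{dom}) applied to $z\overline A(z)$. Therefore
\[
W_j\le\sum_{n\ge2}n^2\rho^{n-2}\big(Cn^{a+1}r(j)\big)^2=C'r(j)^2,\qquad C'<\infty.
\]
Now fix $0<\varepsilon<1/2$ and let $k=\lfloor\varepsilon j\rfloor$. For large $j$ the pairs $(i,j-i)$ with $0\le i\le k$ are peaked, so
\[
I_j\ge\sum_{i=0}^kf_i(f_{j-i-1}-f_{j-i})\ge f_k(f_{j-k-1}-f_j)
\sim c_A^2\,\varepsilon^{-a}\big[(1-\varepsilon)^{-a}-1\big]\,r(j)^2.
\]
The constant on the right is at least $a\,c_A^2\,\varepsilon^{1-a}$. Since $a>1$, it exceeds $C'$ when $\varepsilon$ is small. Thus $u_{j-1}>u_j$ for all large $j$.
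\end{proof}

\appendix

\section{Concepts and results on regular variation}\label{app}

We call a positive measurable function $w$ on $(0,\infty)$ regularly varying with index $-\sigma$ if $w(tx)/w(x)\to t^{-\sigma}$ as $x\to\infty$ for each $t>0$. Slow variation is the case $\sigma=0$.

\begin{lemma}[Bingham, Goldie and Teugels~\cite{BGT}]\label{lem:rv}
Let $w$ be regularly varying with index $-\sigma<0$.
\begin{description}
\item[(i)] The convergence $w(tx)/w(x)\to t^{-\sigma}$ is uniform for $t$ in compact subsets of $(0,\infty)$.
\item[(ii)] There is a constant $C$ such that $w(i)\le C(j/i)^{\sigma+1}w(j)$ for all integers $1\le i\le j$.
\item[(iii)] If $\sigma>1$, then $\sum_{i>j}w(i)\sim j\,w(j)/(\sigma-1)$ as $j\to\infty$.
\end{description}
\end{lemma}

These are the uniform convergence theorem, Potter's bound and the direct half of Karamata's theorem on integrals, all in \cite[Section~1.5]{BGT}. Potter's bound is usually stated for large $i$; the finitely many other values of $i$ only change $C$.

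\end{document}
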